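\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\Lambda}
\newcommand{\piee}{\pi_{\ee}}
\newcommand{\cK}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\varnothing}

\begin{document}
\title[Cliques in cherry-dense hypergraphs]{Cliques in cherry-dense hypergraphs\\ without the regularity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $3$-uniform hypergraphs $H=(V,E)$ that are \emph{cherry-dense}: for all
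$P,Q\subseteq V\times V$, at least a proportion $d$ of the triples $(x,y,z)$ with
$(x,y)\in P$ and $(x,z)\in Q$ form hyperedges, up to an additive error of $\eta|V|^3$.
Reiher, R\"odl, and Schacht showed by means of the hypergraph regularity method that the
associated Tur\'an density of the clique on $2^r$ vertices is at most $\frac{r-2}{r-1}$.
We give a short, self-contained proof based on the Cauchy--Schwarz inequality and averaging.
It yields the same bound for all $2^{r-1}$-colourable hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems for uniformly dense hypergraphs}
All hypergraphs in this article are finite and $3$-uniform, and $K_t^{(3)}$ is the complete
hypergraph on $t$ vertices. The problem of finding the edge density that forces a copy of a
given hypergraph $F$ goes back to Tur\'an~\cite{Tu41} and is unsolved even for $F=K_4^{(3)}$.
Erd\H os and S\'os~\cite{ES82} proposed to study it for host hypergraphs that are dense on
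every large set of vertices. In that setting the threshold is $1/4$ for $K_4^{(3)}$ with one
hyperedge removed~\cites{}\unskip\cite{GKV,RRS-a}, and it was recently shown to be $1/2$ for
$K_4^{(3)}$ itself~\cite{Bu,KKLLSW}.

Reiher, R\"odl, and Schacht~\cite{RRS-b,RRS} introduced stronger conditions, in which the
density is tested on sets of pairs (see also the survey~\cite{Re}). We are concerned with the
following one.

\begin{dfn}\label{def:dense}
For a hypergraph $H=(V,E)$ and $P,Q\subseteq V\times V$ put
\[
	\cK_{\ee}(P,Q)=\bigl\{(x,y,z)\in V^3\colon (x,y)\in P\text{ and }(x,z)\in Q\bigr\}
\]
and let $e_{\ee}(P,Q)$ count the triples in this set with $\{x,y,z\}\in E$. We call $H$
\emph{$(d,\eta,\ee)$-dense} if all $P$ and $Q$ satisfy
\begin{equation}\label{eq:dense}
	e_{\ee}(P,Q)\ge d\,|\cK_{\ee}(P,Q)|-\eta\,|V|^3\,.
\end{equation}
\end{dfn}

The \emph{cherry Tur\'an density} $\piee(F)$ is the supremum of all $d\in[0,1]$ such that for
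every $\eta>0$ there are arbitrarily large $F$-free $(d,\eta,\ee)$-dense hypergraphs.

\subsection{Main result}
Our aim is an elementary proof of the main theorem of~\cite{RRS}.

\begin{thm}[Reiher, R\"odl, and Schacht]\label{thm:clique}
Given an integer $r\ge2$ and $\eps>0$, there are $\eta>0$ and $n_0$ for which all
$(\frac{r-2}{r-1}+\eps,\eta,\ee)$-dense hypergraphs on at least $n_0$ vertices contain
$K_{2^r}^{(3)}$. In other words,
\[
	\piee(K_{2^r}^{(3)})\le\frac{r-2}{r-1}\,.
\]
\end{thm}

Equality holds for $r=2,3,4$, as shown in~\cite{RRS}, where the case $r=4$ relies on a theorem
of Chung and Graham~\cite{CG}. Later Berger, Piga, Reiher, R\"odl, and Schacht~\cite{BPRRS}
obtained $\piee(K_5^{(3)})=1/3$, and Lin, Ma, and Zhou~\cite{LMZ} characterised the hypergraphs
$F$ with $\piee(F)=0$. The upper bounds in these two articles also rest on the regularity
method.

A hypergraph is \emph{$k$-colourable} if its vertices can be coloured with $k$ colours so that
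no hyperedge is monochromatic. We shall prove the following more general statement, which is
announced in~\cite{RRS} with the details omitted.

\begin{thm}\label{thm:main}
Given an integer $r\ge2$, a $2^{r-1}$-colourable hypergraph $F$, and $\eps>0$, there are
$\eta>0$ and $n_0$ for which all $(\frac{r-2}{r-1}+\eps,\eta,\ee)$-dense hypergraphs on at
least $n_0$ vertices contain $F$.
\end{thm}

Using every colour twice shows that $K_{2^r}^{(3)}$ is $2^{r-1}$-colourable. So
Theorem~\ref{thm:clique} is a special case of Theorem~\ref{thm:main}.

\subsection{Method and earlier work}
The only earlier proof of Theorem~\ref{thm:clique} that we know of is the one in~\cite{RRS}.
It applies the hypergraph regularity lemma, builds so-called fortresses in a reduced
hypergraph by a nested induction, and ends with an embedding lemma. None of these tools is
needed here.

Instead we work with the small hypergraphs that have positive homomorphism density in the
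host, and we enlarge them by a single operation. A vertex may be \emph{split} into two twins
in such a way that the new pair forms a hyperedge with a positive proportion of the vertices
in each of $r-1$ prescribed sets. For $r=2$ this produces $K_4^{(3)}$ in three steps. Start
with two vertices $a$ and~$b$. By repeated splitting, always prescribing $\{b\}$, turn $a$ into
a large set $A$ all of whose pairs form a hyperedge with~$b$. Finally split $b$, prescribing
$A$. The twins of $b$ form hyperedges with two vertices of $A$, and these four vertices span a
clique. In general, the same three steps double the order of a clique and use up one of the
prescribed sets.

The plan of doubling the clique while giving up one auxiliary set, and the union bound that
explains the value $\frac{r-2}{r-1}$, come from~\cite[Section~4]{RRS}. Duplicating vertices by
convexity is a classical device (see Erd\H os~\cite{Er64}), which is also central to the theory
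of quasirandom hypergraphs~\cite{ACHPS}. Closure under substitution plays a similar r\^ole in
the work of Alon, Pach, and Solymosi~\cite{APS} on the Erd\H os--Hajnal problem. The property
of iterated substitutions used in Lemma~\ref{lem:robust} is folklore, and a related fact about
trees appears in~\cite[Section~4]{RRS}. What we add is the observation that these ideas can be
combined directly at the level of homomorphism densities.

\section{Homomorphism densities}\label{sec:hom}

For the rest of the article we fix an integer $r\ge2$, a real $\eps>0$ with
\[
	d=\frac{r-2}{r-1}+\eps\le 1\,,
\]
and a sequence of hypergraphs $H_n=(V_n,E_n)$ such that $H_n$ is $(d,1/n,\ee)$-dense and
$|V_n|\ge n$. We abbreviate $\{x,y,z\}$ to $xyz$.

A \emph{homomorphism} from $F$ to $H_n$ is a map $V(F)\to V_n$ that sends every hyperedge onto
a hyperedge. Let $t_n(F)$ be the probability that a uniformly random map $V(F)\to V_n$ is a
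homomorphism. We call $F$ \emph{frequent} if
\[
	\limsup_{n\to\infty}t_n(F)>0\,.
\]
The hypergraph with one vertex is frequent. Since restrictions of homomorphisms are
homomorphisms, every subhypergraph of a frequent hypergraph is frequent. We shall obtain
larger frequent hypergraphs by the following construction.

\begin{dfn}[insertion]\label{def:insertion}
Let $F$ and $G$ be hypergraphs, taken to be vertex-disjoint, let $x\in V(F)$, and let
$Z\subseteq V(F)\setminus\{x\}$. The hypergraph $F(x,G,Z)$ is the union of $F-x$ and $G$
together with the hyperedges
\begin{enumerate}[label=(\roman*)]
\item\label{it:inherit} $uyz$ for all $u\in V(G)$ and $xyz\in E(F)$, and
\item\label{it:new} $uu'z$ for all distinct $u,u'\in V(G)$ and all $z\in Z$.
\end{enumerate}
\end{dfn}

Thus every vertex of $G$ inherits the hyperedges of $x$, and $F(x,G,\vn)$ is the usual
\emph{substitution} of $G$ for $x$. Let $D$ be the hypergraph with two vertices $a$, $b$ and no
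hyperedge. Inserting $D$ amounts to splitting a vertex. The next lemma is the only place where
the density of the hypergraphs $H_n$ enters.

\begin{lemma}[splitting]\label{lem:split}
Let $F$ be frequent, $x\in V(F)$, and $Y=V(F)\setminus\{x\}$. There is a random set
$Z\subseteq Y$ such that $\PP(y\in Z)\ge d$ for every $y\in Y$, and $F(x,D,W)$ is frequent
whenever $\PP(Z=W)>0$.
\end{lemma}

\begin{proof}
Write $F_W=F(x,D,W)$ for $W\subseteq Y$. The hypergraph $F_\vn$ consists of two copies of $F$
glued along $Y$. For a uniformly random map $\psi\colon Y\to V_n$ let $q(\psi)$ be the
proportion of vertices $u\in V_n$ such that $x\mapsto u$ extends $\psi$ to a homomorphism from
$F$ to~$H_n$. The Cauchy--Schwarz inequality gives
\[
	t_n(F_\vn)=\EE\bigl[q(\psi)^2\bigr]\ge\bigl(\EE[q(\psi)]\bigr)^2=t_n(F)^2\,,
\]
so $F_\vn$ is frequent.

Now let $y\in Y$ and fix a map $Y\setminus\{y\}\to V_n$. Let $P$ be the set of pairs
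$(v,u)\in V_n\times V_n$ such that $y\mapsto v$ and $x\mapsto u$ extend it to a homomorphism
from~$F$. The fixed map has exactly $|\cK_{\ee}(P,P)|$ extensions to a homomorphism from
$F_\vn$ and exactly $e_{\ee}(P,P)$ extensions to a homomorphism from~$F_{\{y\}}$.
Dividing~\eqref{eq:dense} by $|V_n|^3$ and averaging over the fixed map, we get
\begin{equation}\label{eq:edge}
	t_n(F_{\{y\}})\ge d\,t_n(F_\vn)-\frac1n\,.
\end{equation}

Choose $\tau>0$ such that $t_n(F_\vn)\ge\tau$ for infinitely many $n$. For each such $n$ take a
uniformly random homomorphism $\varphi$ from $F_\vn$ to $H_n$ and set
\[
	Z_n=\bigl\{y\in Y\colon \varphi(a)\varphi(b)\varphi(y)\in E_n\bigr\}\,.
\]
Then $\varphi$ is a homomorphism from $F_W$ if and only if $W\subseteq Z_n$. Together
with~\eqref{eq:edge} this shows
\[
	\PP(y\in Z_n)=\frac{t_n(F_{\{y\}})}{t_n(F_\vn)}\ge d-\frac1{\tau n}
	\qquad\text{and}\qquad
	t_n(F_W)\ge\tau\,\PP(Z_n=W)
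\]
for all $y\in Y$ and $W\subseteq Y$. As $Y$ is finite, the distribution of $Z_n$ converges
along a subsequence. A random set $Z$ with the limiting distribution has both required
properties.
\end{proof}

\section{Insertable hypergraphs}\label{sec:insertable}

We shall deduce Theorem~\ref{thm:main} from a stronger statement that lends itself to
induction. It says that certain hypergraphs can be inserted at any vertex of any frequent
hypergraph, with some control over the set $Z$.

\begin{dfn}\label{def:insertable}
Let $s\ge0$ be an integer and $c>0$. A hypergraph $G$ is \emph{$s$-insertable with
constant~$c$} if for every frequent hypergraph $F$, every $x\in V(F)$, and all sets
$Y_1,\dots,Y_s\subseteq V(F)\setminus\{x\}$ there is a set $Z\subseteq V(F)\setminus\{x\}$ such
that
\[
	F(x,G,Z)\text{ is frequent}
	\qquad\text{and}\qquad
	|Y_i\cap Z|\ge c\,|Y_i|\ \text{ for all }i\in[s]\,.
\]
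We call $G$ \emph{$s$-insertable} if this holds for some $c>0$.
\end{dfn}

The sets $Y_i$ may be empty, so the condition gets weaker as $s$ decreases. It is important
that $c$ does not depend on $F$ or on the sets~$Y_i$.

Let $C_{k,m}$ be the hypergraph with $2^{k-1}$ disjoint vertex classes of size $m$ whose
hyperedges are all triples not contained in a single class. For instance,
$C_{k,2}=K_{2^k}^{(3)}$.

\begin{prop}\label{prop:main}
For all $k\in[r]$ and $m\ge2$ the hypergraph $C_{k,m}$ is $(r-k)$-insertable.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:main}]
We may decrease $\eps$ so that $d\le1$. If the theorem fails for $F$, then the hypergraphs
$H_n$ of Section~\ref{sec:hom} can be chosen $F$-free. Take $m\ge2$ so large that $C_{r,m}$
contains~$F$. By Proposition~\ref{prop:main} we can insert $C_{r,m}$ into the hypergraph with
one vertex. Hence $C_{r,m}$ is frequent, and so is~$F$. On the other hand, no homomorphism from
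$F$ to $H_n$ is injective, whence $t_n(F)\le|V(F)|^2/n\to0$. This is a contradiction.
\end{proof}

\begin{rem}
The proof uses~\eqref{eq:dense} only for $P=Q$. Therefore the conclusion of
Theorem~\ref{thm:main} also holds for large hypergraphs $H=(V,E)$ in which, for every vertex
$v$ and every $U\subseteq V$, at least $(\frac{r-2}{r-1}+\eps)|U|^2-\eta|V|^2$ ordered pairs
from $U$ form a hyperedge with~$v$.
\end{rem}

\section{Inserting cliques into frequent hypergraphs}\label{sec:proof}

The proof of Proposition~\ref{prop:main} requires three short lemmas. The first one starts the
induction.

\begin{lemma}\label{lem:base}
The hypergraph $D$ is $(r-1)$-insertable with constant $\eps$.
\end{lemma}

\begin{proof}
Given $F$, $x$, and $Y_1,\dots,Y_{r-1}$, let $Z$ be the random set from
Lemma~\ref{lem:split}. Summing over the nonempty sets $Y_i$ we have
\[
	\EE\Bigl[\,\sum_i\frac{|Y_i\setminus Z|}{|Y_i|}\Bigr]\le(r-1)(1-d)=1-(r-1)\eps\le1-\eps\,.
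\]
So $Z$ takes with positive probability a value for which the sum, and hence every summand, is
at most $1-\eps$. This value is as desired.
\end{proof}

Next we perform two insertions in a row. If the second hypergraph can handle one more set than
the first, then this spare set may be placed inside the first hypergraph.

\begin{lemma}\label{lem:compose}
Let $S$ be an $s$-insertable hypergraph and $v\in V(S)$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} If $T$ is $s$-insertable, then so is $S(v,T,\vn)$.
\item\label{it:b} Let $T$ be $(s+1)$-insertable with constant $c$ and let
$U\subseteq V(S)\setminus\{v\}$. If $J$ is a hypergraph such that $S(v,T,W)$ contains a copy of
$J$ for every $W\subseteq U$ with $|W|\ge c\,|U|$, then $J$ is $s$-insertable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c'$ be a constant for $S$. In case~\ref{it:a} let $c$ be a constant for $T$ and put
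$U=\vn$. Consider a frequent hypergraph $F$, a vertex $x$, and sets $Y_1,\dots,Y_s$ as in
Definition~\ref{def:insertable}. Inserting $S$ at $x$ with these sets yields a frequent
hypergraph $F_1=F(x,S,Z_1)$. Now insert $T$ at the vertex $v$ of $F_1$, using the sets
$Y_1\cap Z_1,\dots,Y_s\cap Z_1$ and, in case~\ref{it:b}, also~$U$. This yields a frequent
hypergraph $F_2=F_1(v,T,Z_2)$. The sets $Z=Z_1\cap Z_2$ and $W=U\cap Z_2$ satisfy
\[
	|Y_i\cap Z|\ge cc'\,|Y_i|\ \text{ for all }i\in[s]
	\qquad\text{and}\qquad
	|W|\ge c\,|U|\,.
\]
Put $S'=S(v,T,W)$. Both assertions follow, with constant $cc'$, once we know that $F(x,S',Z)$
is frequent. We verify that it is a subhypergraph of~$F_2$.

By construction $F_2$ contains $F-x$ and, as $W\subseteq Z_2$, it contains $S'$. Every vertex
of $S'$ has inherited the hyperedges of $x$, either directly or through~$v$. It remains to
consider a triple $uu'z$ with distinct $u,u'\in V(S')$ and $z\in Z$. If neither $u$ nor $u'$
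lies in $T$, it is a hyperedge of $F_1-v$, because $z\in Z_1$. If only $u$ lies in $T$, then
$vu'z$ is a hyperedge of $F_1$ for the same reason, and $u$ inherits it. If both lie in $T$,
then $uu'z$ is a hyperedge of $F_2$, because $z\in Z_2$.
\end{proof}

We have no control over the position of $W$ within $U$. The last lemma makes up for this.

\begin{lemma}\label{lem:robust}
For every $s$-insertable hypergraph $G$ and every $c>0$ there is an $s$-insertable hypergraph
$A$ in which every set of at least $c\,|V(A)|$ vertices contains a copy of~$G$.
\end{lemma}

\begin{proof}
Let $g=|V(G)|$. Put $A_1=G$ and obtain $A_{h+1}$ from $A_h$ by substituting a copy of $G$ for
each vertex of $A_h$ in turn. Then $A_h$ has $g^h$ vertices and is $s$-insertable by
Lemma~\ref{lem:compose}\ref{it:a}.

We show by induction that a $G$-free set of vertices of $A_h$ has size at most $(g-1)^h$. This
is clear for $h=1$. Let $W\subseteq V(A_{h+1})$ be $G$-free. Choosing one vertex from each of
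the substituted copies of $G$ always gives a copy of $A_h$, so $W$ meets at most $(g-1)^h$ of
them. From each it contains at most $g-1$ vertices, whence $|W|\le(g-1)^{h+1}$.

Thus $A=A_h$ is as required as soon as $(1-1/g)^h<c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We fix $m$ and use induction on $k$. The hypergraph $C_{1,m}$ has $m$ vertices and no
hyperedges, so it arises from $D$ by substituting $D$ for a vertex $m-2$ times. Hence the case
$k=1$ follows from Lemma~\ref{lem:base} and Lemma~\ref{lem:compose}\ref{it:a}.

Now let $k<r$ and $s=r-k-1$, and suppose that $G=C_{k,m}$ is $(s+1)$-insertable with
constant~$c$. Lemma~\ref{lem:robust} provides an $(s+1)$-insertable hypergraph $A$ in which
every set of at least $c\,|V(A)|$ vertices contains a copy of~$G$. Put
\[
	B=D(a,A,\{b\})\,.
\]
This hypergraph consists of $A$ and the vertex $b$, which forms a hyperedge with every pair of
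vertices of~$A$. By Lemma~\ref{lem:base} the hypergraph $D$ is $s$-insertable. We apply
Lemma~\ref{lem:compose}\ref{it:b} with $(S,v,T,U)=(D,a,A,\{b\})$. The only set $W$ to be
considered is $\{b\}$, and so $B$ is $s$-insertable.

Finally, let $W\subseteq V(A)$ satisfy $|W|\ge c\,|V(A)|$ and let $G'$ be a copy of $G$
inside~$W$. In $B(b,G,W)$ any vertex of $G$ forms a hyperedge with any two vertices of $G'$ by
Definition~\ref{def:insertion}\ref{it:inherit}, and any two vertices of $G$ form a hyperedge
with any vertex of $G'$ by Definition~\ref{def:insertion}\ref{it:new}. Consequently $G$ and
$G'$ together span a copy of $C_{k+1,m}$. A second application of
Lemma~\ref{lem:compose}\ref{it:b}, now with $(S,v,T,U)=(B,b,G,V(A))$, shows that $C_{k+1,m}$ is
$s$-insertable. This completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHPS}
E.~Aigner-Horev, D.~Conlon, H.~H\`an, Y.~Person, and M.~Schacht,
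\emph{Quasirandomness in hypergraphs},
Electron. J. Combin. \textbf{25} (2018), no.~3, Paper 3.34.

\bibitem{APS}
N.~Alon, J.~Pach, and J.~Solymosi,
\emph{Ramsey-type theorems with forbidden subgraphs},
Combinatorica \textbf{21} (2001), 155--170.

\bibitem{BPRRS}
S.~Berger, S.~Piga, Chr.~Reiher, V.~R\"odl, and M.~Schacht,
\emph{Tur\'an density of cliques of order five in $3$-uniform hypergraphs with quasirandom
links}, arXiv:2206.07354.

\bibitem{Bu}
M.~Buci\'c,
\emph{The uniform Tur\'an density of the tetrahedron}, arXiv:2609.11802.

\bibitem{CG}
F.~R.~K.~Chung and R.~L.~Graham,
\emph{Edge-colored complete graphs with precisely colored subgraphs},
Combinatorica \textbf{3} (1983), 315--324.

\bibitem{Er64}
P.~Erd\H os,
\emph{On extremal problems of graphs and generalized graphs},
Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{ES82}
P.~Erd\H os and V.~T.~S\'os,
\emph{On Ramsey--Tur\'an type theorems for hypergraphs},
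Combinatorica \textbf{2} (1982), 289--295.

\bibitem{GKV}
R.~Glebov, D.~Kr\'al', and J.~Volec,
\emph{A problem of Erd\H os and S\'os on $3$-graphs},
Israel J. Math. \textbf{211} (2016), 349--366.

\bibitem{KKLLSW}
B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu, and Z.~Wu,
\emph{Solution of uniform Tur\'an's Tetrahedron Problem}, arXiv:2609.08336.

\bibitem{LMZ}
H.~Lin, J.~Ma, and W.~Zhou,
\emph{Vanishing uniform Tur\'an densities: characterization and jumps}, arXiv:2610.28574.

\bibitem{Re}
Chr.~Reiher,
\emph{Extremal problems in uniformly dense hypergraphs},
European J. Combin. \textbf{88} (2020), 103117.

\bibitem{RRS-b}
Chr.~Reiher, V.~R\"odl, and M.~Schacht,
\emph{Embedding tetrahedra into quasirandom hypergraphs},
J. Combin. Theory Ser. B \textbf{121} (2016), 229--247.

\bibitem{RRS-a}
Chr.~Reiher, V.~R\"odl, and M.~Schacht,
\emph{On a Tur\'an problem in weakly quasirandom $3$-uniform hypergraphs},
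J. Eur. Math. Soc. \textbf{20} (2018), 1139--1159.

\bibitem{RRS}
Chr.~Reiher, V.~R\"odl, and M.~Schacht,
\emph{Some remarks on $\piee$},
Connections in Discrete Mathematics, Cambridge Univ. Press, 2018, pp.~214--239.
Section numbers refer to the arXiv version.

\bibitem{Tu41}
P.~Tur\'an,
\emph{Eine Extremalaufgabe aus der Graphentheorie},
Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\end{thebibliography}
\end{document}
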